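# Radiating solutions of the Einstein-Vlasov system with an exactly stationary exterior past, and their quadrupole formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorim, Andréasson and Kunze estimated the error in Einstein's quadrupole formula for small solutions of the Einstein-Vlasov system whose exterior field is stationary in the past. They left open whether such solutions exist. We show that their hypotheses admit only Minkowski spacetime, but that solutions abound if stationarity is required outside an arbitrarily narrow timelike cone instead of a fixed ball. We construct global solutions that are exactly Schwarzschild outside such a cone throughout the past and later radiate. Their waveform can be prescribed, up to scale, with any accuracy. For all smooth weak-field, slow-motion families with such a past we prove the quadrupole formula, with a relative error quadratic in the velocity and valid up to null infinity.

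## 1 Introduction and main results

In 1918 Einstein predicted that a slowly moving system loses energy at a rate fixed by the third time derivative of its quadrupole moment. The orbital decay of the Hulse-Taylor pulsar agrees with this prediction, and gravitational waves were observed directly in 2015. The mathematical standing of the formula has nevertheless been disputed [9]. One difficulty is that it concerns systems which receive no radiation from outside. The formalism reviewed in [5] enforces this by assuming that the field is stationary before some instant. Since the evolution is deterministic, it is unclear whether self-gravitating matter can obey such a condition and still radiate later.

Amorim, Andréasson and Kunze [1] studied the formula for the small solutions of the Einstein-Vlasov system obtained by Lindblad and Taylor [14]. They assumed that in the past the metric is stationary outside a fixed ball, and they derived an error bound which grows with the distance to the source. In [1, Remark 1.1] they point out that no solutions satisfying their hypotheses are known. Our purpose is to settle this existence question, to find a form of the condition that radiating solutions do satisfy, and to prove the quadrupole formula under it.

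The closest earlier existence result known to us is due to Damour and Schmidt [8]. They constructed semiglobal spacetimes that are stationary before a retarded time and radiate afterwards, but these contain no material source. Bonnor [6] found non-spherical dust bodies with a Schwarzschild exterior, which do not radiate. For general masses coming in from infinity, a smooth null infinity is not expected; see [13]. Rigorous multipole formulas for Vlasov matter coupled to electromagnetism or scalar gravity are proved in [4].

Several ideas below are borrowed. We use the "Swiss-cheese" construction of Einstein and Straus [10], and homogeneous cores in Vlasov solutions as in [3]. The passage from a Schwarzschild end to Friedrich's conformal equations follows [7]. The second-order effective source is classical in formal treatments, cf. [19].

The paper proceeds as follows. The rest of this section fixes the setting and states the results. Section 2 reduces the radiation to a source of compact spatial support, and Section 3 estimates the remainders. Section 4 constructs the solutions. Appendix A concerns the hypotheses of [1], and Appendix B derives the bounds that we need from [14].

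### 1.1 The Einstein-Vlasov system

We set $G=c=1$, fix a unit of length, and write $\eta$ for the Minkowski metric. The particles have mass one. Their density $f\ge0$ depends on $(t,x)$ and on the covariant spatial momentum $p$, and the mass shell relation determines $H=-p_0$. The system reads

$$G^{\alpha\beta}=8\pi T^{\alpha\beta},\qquad T^{\alpha\beta}=|g|^{-1/2}\!\int p^\alpha p^\beta f\,\frac{dp}{p^0},\qquad \partial_tf+\partial_pH\cdot\partial_xf-\partial_xH\cdot\partial_pf=0. \tag{1.1}$$

All solutions are smooth. We use the standard local theory [17]: existence, geometric uniqueness, and smooth dependence on parameters over bounded time intervals.

In flat space $p^0=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. We write $T[F]$ for the flat energy-momentum tensor of $F$, and call $F$ *free* if $\partial_tF+\hat p\cdot\partial_xF=0$.

### 1.2 The quadrupole formula

Angular brackets denote the symmetric trace-free part. The formula asserts that energy is lost at the rate $\frac15|\dddot Q|^2$, where

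$$Q_{ij}(t)=\int T_{00}\,x_{\langle i}x_{j\rangle}\,dx .$$

In [1] energy is measured by a pseudotensor. We use a geometric quantity, the Hawking mass $m(u,r)$ of the spheres of Bondi-Sachs coordinates $(u,r,\omega)$. Its limit $m(u,\infty)$ is the Bondi mass. If $N$ is the news tensor, then [15]

$$\partial_um(u,\infty)=-\frac1{32\pi}\int_{S^2}|N|^2\,d\omega,\qquad \partial_uN_{ij}=-2\lim_{r\to\infty}r\,R_{uiuj}^{TT}. \tag{1.2}$$

Here $TT$ denotes the trace-free part of the projection orthogonal to $\omega$.

### 1.3 *A priori* assumptions on the solutions

#### 1.3.1 Absence of incoming radiation

Condition (1.23) of [1] requires the metric to be independent of $t$ for $t\le-\mathcal T$ and $|x|\ge\mathcal S$. Small solutions, however, disperse towards the past. In Appendix A we prove the following.

**Proposition 1.1** *Minkowski spacetime is the only solution that satisfies the no-incoming-radiation condition (1.23) and the decay condition (1.32) of [1] with $\delta_h$ small.*

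We therefore replace the ball by a cone. With $r=|x|$, let

$$g^M=-\Big(1-\frac{2M}r\Big)dt^2+\Big(1-\frac{2M}r\Big)^{-1}dr^2+r^2d\omega^2 .$$

**No-incoming-radiation condition:** *For some $K\ge1$ and $0<v<1/K$,*

$$g=g^M\qquad\text{for } t\le0,\quad |x|\ge K(1+v|t|). \tag{1.3}$$

Thus the spacetime is exactly Schwarzschild near the whole of past null infinity. We normalize the Bondi-Sachs coordinates by $u=t-r-2M\log(r-2M)$ and $\omega=x/r$ near spacelike infinity.

#### 1.3.2 Weak fields and slow motion

An *admissible family* consists of solutions $(g,f)$ on $\{t\le0\}\times\mathbb R^3$, indexed by $0<v\le v_0$ and $0\le\varepsilon\le\varepsilon_0(v)$, with the following properties for a fixed $K$.

* **(A1)** For each $v$, $(g,f)$ is smooth in $(\varepsilon,t,x,p)$ and equals $(\eta,0)$ at $\varepsilon=0$.
* **(A2)** Condition (1.3) holds with some $M=M(\varepsilon,v)$, and $f=0$ for $|p|\ge Kv$.
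* **(A3)** Extend the free solution $F=\partial_\varepsilon f|_{\varepsilon=0}$ to all times, and put $s=vt$, $w=p/v$, $\mathsf F(s,x,w)=v^3F(t,x,p)$. Every $C^k$ norm of $\mathsf F(0,\cdot,\cdot)$ is bounded independently of $v$.

The source thus has mass of order $\varepsilon$, size of order one, and velocities of order $v$.

### 1.4 Statement of the main results

The retarded linearized field of $F$ in the harmonic gauge is a superposition of boosted Coulomb fields:

$$h^*_{\alpha\beta}(t,x)=\iint\frac{4p_\alpha p_\beta+2\eta_{\alpha\beta}}{\sqrt{|x-y|^2+(p\cdot(x-y))^2}}\,F(t,y,p)\,dy\,dp. \tag{1.4}$$

We compute $Q$ in any coordinates that are smooth in $\varepsilon$, agree with the given ones at $\varepsilon=0$, and satisfy $\partial_\varepsilon g|_{\varepsilon=0}=h^*$ near the matter. Such coordinates exist by Lemma 2.1. We also define

$$\mathcal K_{ij}(z,V)=2V_{\langle i}\partial_{j\rangle}|z|^{-1}+(V\cdot\partial)\,\partial_{\langle i}\partial_{j\rangle}|z|,$$

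$$\mathcal B(\phi,\tilde\phi)=\int\mathcal K(x-x',w-w')\,\phi(x,w)\,\tilde\phi(x',w')\,dx\,dw\,dx'\,dw',\qquad q(s)=\mathcal B(\mathsf F(s),\mathsf F(s)). \tag{1.5}$$

The form $\mathcal B$ is symmetric, and $q$ is the Newtonian expression for the third derivative of the quadrupole moment.

**Theorem 1.2** *Let an admissible family and $S>0$ be given. There are $C,v_1>0$ and, for each $v\le v_1$, constants $C_v,\varepsilon_v,r_v>0$ with the following property. For $0<\varepsilon\le\varepsilon_v$ the future development has a smooth null infinity for $u\le S/v$. For $|u|\le S/v$ and $r_v\le r\le\infty$,*

$$\Big|\partial_um(u,r)+\frac15|\dddot Q(u)|^2\Big|\le C\varepsilon^4v^4+C_v\,\varepsilon^4\Big(\varepsilon+\frac1r\Big), \tag{1.6}$$

$$\big|\dddot Q(u)-\varepsilon^2v\,q(vu)\big|\le C\varepsilon^2v^3+C_v\varepsilon^3, \tag{1.7}$$

$$\big|N(u,\omega)-2\dddot Q(u)^{TT}\big|\le C\varepsilon^2v^2+C_v\varepsilon^3. \tag{1.8}$$

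**Theorem 1.3** *Let $q_*$ be a continuous function from $[0,S]$ to the symmetric trace-free matrices, and let $\delta>0$. There are an admissible family and a number $s_1>0$ such that, for all its values of $v$,*

$$|q(s_1+s)-q_*(s)|\le\delta\qquad(0\le s\le S).$$

*Each member satisfies $|g-\eta|\le C_v\varepsilon$ on $\{t\le0\}$, and this half-space is the entire past development of its data at $t=0$. These data are small in the sense of [14], so the solutions are global and geodesically complete.*

The solutions in Theorem 1.3 are contracting spherical clouds with an exactly homogeneous core. The core contains off-centre spherical inhomogeneities of zero net mass, which have no effect on their surroundings while they are separated. Velocity dispersion eventually makes them overlap, and radiation then sets in.

**Remark 1.4** (a) By (1.7) the main term in (1.6) is close to $\frac15\varepsilon^4v^2|q|^2$. Wherever $|q|$ is bounded below, the relative error is therefore $O(v^2)$ once $\varepsilon$ and $1/r$ are small. Theorem 1.3 shows that this case occurs.

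(b) The main term is quartic in the amplitude, because $\dddot Q$ vanishes for free streaming. The bound in [1, Theorem 1.2] contains terms quadratic in the amplitude, and it diverges as $r\to\infty$.

(c) The slope $Kv$ of the cone in (1.3) can be arbitrarily small. Proposition 1.1 shows that in the setting of [1] it cannot be zero.

(d) We take $\varepsilon$ small after fixing $v$, so bound systems are not covered. We also do not decide whether a solution that fails to disperse can be stationary everywhere in the past and radiate later.

## 2 Expansion of the energy-rate formula

Fix an admissible family and $v\le1/(6K)$. Constants in $O_v(\cdot)$ may depend on $v$. We put

$$\mathcal C_j=\{|x|\le jK(1+v|t|)\},\qquad \mathcal E=\big(\{t\le0\}\setminus\mathcal C_3\big)\cup\{t\ge0,\ |x|>t+3K\}.$$

Let $\vartheta(x)$ be a radial cutoff that vanishes near $0$ and equals $1$ for $|x|\ge1$. Let $\chi(s,x)$ be a cutoff, independent of $v$, that vanishes on $\mathcal C_2$ and equals $1$ outside $\mathcal C_3$.

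### 2.1 The perturbation equations

Extend $g$ smoothly to $t>0$ as a reference metric that equals $g^M$ for $|x|\ge K+1$ and equals $\eta$ at $\varepsilon=0$. We evolve in the wave-map gauge relative to this metric. For any $T$ and small $\varepsilon$, the solution then extends smoothly to $t\le T$, and $g=g^M$ in $\mathcal E$. In the expansions

$$g=\eta+\varepsilon h+\varepsilon^2h_2+\dots,\qquad f=\varepsilon F+\varepsilon^2F_2+\dots$$

the coefficients are therefore defined for all times. We also write $M=\varepsilon M_1+\varepsilon^2M_2+\dots$ and $g^M=\eta+Mg^{(1)}+M^2g^{(2)}+\dots$.

Let $\mathcal G$ be the linearized Einstein tensor. From (1.1) we obtain

$$\mathcal G[h]=8\pi T[F],\qquad \mathcal G[h_2]+\mathcal P[h]=8\pi\big(T[F_2]+T_1[h,F]\big), \tag{2.1}$$

$$\partial_tF_2+\hat p\cdot\partial_xF_2=\partial_xH_1\cdot\partial_pF-\partial_pH_1\cdot\partial_xF,\qquad H_1=-\frac{h_{\alpha\beta}p^\alpha p^\beta}{2p^0}. \tag{2.2}$$

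Here $\mathcal P[h]$ is a constant-coefficient combination of terms $\partial h\,\partial h$ and $h\,\partial^2h$. The tensor $T_1[h,F]$ is a sum of components of $h$ times momentum integrals of $F$ with smooth weights. Both $F$ and $F_2$ are supported over $\mathcal C_1$, in $|p|\le Kv$.

### 2.2 The first-order field

Let $E$ be the retarded fundamental solution of $\Box$. Every backward light cone meets $\mathcal C_3\cup\{t\ge0\}$ in a compact set. Hence

$$\Psi=E*\Box\Psi\qquad\text{if }\Psi=0\text{ on }\{t\le0\}\setminus\mathcal C_3. \tag{2.3}$$

Let $R[h]$ be the linearized Riemann tensor. The Bianchi identities express $\Box R[h]$ through second derivatives of $\mathcal G[h]$. On a simply connected domain, $R[h]=0$ holds if and only if $h=\mathcal L_\xi\eta$ for some $\xi$.

**Lemma 2.1** *Outside $\mathcal C_1$ we have $h^*-M_1g^{(1)}=\mathcal L_\xi\eta$ for some $\xi$. For any such $\xi$, a change of coordinates that is trivial in $\mathcal E$ achieves*

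$$h=h^*-\mathcal L_{\chi\xi}\eta. \tag{2.4}$$

*In particular, $h=h^*$ in $\mathcal C_2$ and $h=M_1g^{(1)}$ outside $\mathcal C_3$.*

**Proof:** By (1.3), the identity (2.3) applies to $R[h]-M_1R[\vartheta g^{(1)}]$. It also holds for $R[\vartheta g^{(1)}]$, which is static, decays, and has a compactly supported Laplacian. Thus $R[h]=E*\Box R[h]=R[h^*]$.

It follows that $R[h^*-M_1g^{(1)}]$ vanishes outside $\mathcal C_1$ for $t<0$. If we use the initial positions of the particles as integration variables in (1.4), we see that $h^*$ is real analytic outside $\mathcal C_1$. This set is connected and simply connected. So the curvature vanishes on all of it, and $\xi$ exists.

The two sides of (2.4) have the same linearized curvature on $\mathbb R^4$, so the right side equals $h+\mathcal L_\zeta\eta$ for some $\zeta$. They agree on the connected set $\mathcal E$. After subtracting a Killing field we have $\zeta=0$ there. We pull back the solution by $\mathrm{id}+\varepsilon\zeta$, which is a diffeomorphism on each bounded time slab for small $\varepsilon$. $\Box$

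We use these coordinates from now on.

### 2.3 The effective source

Put $k=h_2-\vartheta\,(M_2g^{(1)}+M_1^2g^{(2)})$. Then $k=0$ in $\mathcal E$, and locally outside $\mathcal C_3$

$$g=g^M+\varepsilon^2k+O_v(\varepsilon^3). \tag{2.5}$$

Both metrics are vacuum there, so $\mathcal G[k]$ is supported in $\mathcal C_3$. Split $F_2=F_2^0+F_2'$, where $F_2^0$ is free and $F_2'=0$ at $t=0$. Using (2.1), we define $\tau$ by

$$\begin{aligned}8\pi\tau&=\mathcal G[k]-8\pi T[F_2^0]+M_2\,\mathcal G[\vartheta g^{(1)}]\\&=8\pi\big(T[F_2']+T_1[h,F]\big)-\mathcal P[h]-M_1^2\,\mathcal G[\vartheta g^{(2)}].\end{aligned} \tag{2.6}$$

The first line shows that $\tau$ is divergence free and supported in $\mathcal C_3$. Let

$$N_2(u,\omega)=4\,\partial_u\int\tau^{TT}(u+\omega\cdot y,y)\,dy. \tag{2.7}$$

**Lemma 2.2** *We have $N_2=0$ for $u<-3K$. Moreover, $rR_{0i0j}[k]^{TT}\to-\frac12\partial_u(N_2)_{ij}$ as $r\to\infty$ with $t-r=u$ fixed.*

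**Proof:** The integral in (2.7) is independent of $u$ for a static tensor. The same holds for $T[F_2^0]$, because

$$\int F_2^0(u+\omega\cdot y,y,p)\,dy=\frac1{1-\omega\cdot\hat p}\int F_2^0(0,y,p)\,dy .$$

Hence $\tau$ may be replaced by $\Theta=\mathcal G[k]/8\pi$ in (2.7).

By (2.3), $R[k]$ is the curvature of the retarded harmonic-gauge potential of $\Theta$. At fixed $u$, the region of integration for this potential stays bounded as $r\to\infty$. Its $TT$ part is thus asymptotic, with derivatives, to $\frac4r\int\Theta^{TT}(u+\omega\cdot y,y)\,dy$. This gives the limit.

If $u<-3K$, then $k$ has compact support on the plane $t=u+\omega\cdot y$. Under the integral, $\partial_t$ then becomes $\partial_u$ and $\partial_i$ becomes $-\omega_i\partial_u$. Now $\mathcal G_{ij}[k]$ consists of $\Box k_{ij}$, terms carrying $\partial_i$ or $\partial_j$, and multiples of $\delta_{ij}$. None of these contributes to the $TT$ part of the integral. $\Box$

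### 2.4 Passage to null infinity

We use the following facts from [11, 12]. A vacuum metric $g$ and a conformal factor $\Omega$ determine a solution of Friedrich's conformal field equations. The unknowns include $\Omega$, $\Omega^2g$ and $d=\Omega^{-1}\mathrm{Weyl}$, and the equations include $\nabla^\alpha d_{\alpha\beta\gamma\delta}=0$. They are regular at $\Omega=0$. For given gauge source functions they reduce to a symmetric hyperbolic system that propagates its constraints.

**Lemma 2.3** *Let $u_1>0$. For small $\varepsilon$ the future development has a smooth null infinity for $u\le u_1$. For such $u$, and for $r$ larger than some $r_v$,*

$$N=\varepsilon^2N_2+O_v(\varepsilon^3),\qquad \partial_um(u,r)-\partial_um(u,\infty)=O_v(\varepsilon^4/r). \tag{2.8}$$

**Proof:** *Step 1: the conformal solution.* Choose $T$ so that $\{t\ge T-1,\ t-r\le u_1+2\}$ does not meet $\mathcal C_3$. For small $\varepsilon$ the matter stays in $\mathcal C_2$ for $0\le t\le T+1$. In the coordinates $u=t-r-2M\log(r-2M)$ and $\varrho=1/r$, the metric

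$$\varrho^2g^M=-\varrho^2(1-2M\varrho)\,du^2+2\,du\,d\varrho+d\omega^2$$

is smooth in $(M,u,\varrho)$ across $\varrho=0$.

Let $u_0=-3K-2$. Take a hypersurface $\Sigma$, spacelike for $M=0$, that equals $\{u+r=T\}$ for $u_0\le u\le u_1+1$ and continues inside $\{u\le u_0\}$ across $\varrho=0$. Near $\Sigma\cap\{u\le u_0+1\}$ our solution is $g^M$. So $(g,\varrho)$ induces conformal data on $\Sigma$ that are smooth in $\varepsilon$.

We take the gauge source functions from the solution at $\varepsilon=0$. The part of $\{\varrho\ge0,\ u\le u_1\}$ to the future of $\Sigma$ is compact and lies in the domain of dependence of $\Sigma$. By stability of symmetric hyperbolic systems, the solution exists near this set for small $\varepsilon$ and depends smoothly on $\varepsilon$. This gives the smooth null infinity.

*Step 2: the news.* We solve the same system with the data of $g^M$. By (2.5) the two data sets, and hence the two solutions, differ by $O_v(\varepsilon^2)$. The Bondi-Sachs coordinates are found from those of the Schwarzschild region by solving ordinary differential equations, first along the generators of null infinity and then along the null geodesics normal to its cuts. In these coordinates, $\varrho^2(g-g^M)$ is therefore smooth and $O_v(\varepsilon^2)$ on some interval $0\le\varrho\le1/r_v$.

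For both solutions $d=O_v(\varepsilon)$. So the $\varepsilon^2$-coefficient of the difference of the two fields $d$ solves the linear spin-2 equation on the flat background. By (2.5) its data are those of the rescaled Weyl tensor of $k$. By uniqueness it equals that tensor. Since $g^M$ has no news, (1.2) and Lemma 2.2 give $\partial_uN=\varepsilon^2\partial_uN_2+O_v(\varepsilon^3)$. Both $N$ and $N_2$ vanish for $u\le u_0$, and the first relation in (2.8) follows.

*Step 3: finite radii.* By the definition of the Hawking mass, $\varrho^3m$ is smooth in $(\varepsilon,u,\varrho)$. As $m$ has a finite limit at $\varrho=0$, it is itself smooth.

Let $\bar g$ be the average of $g$ over rotations of $\omega$. Then $g-\bar g$ is $O_v(\varepsilon^2)$ and has average zero. We expand the Ricci tensor and the Hawking mass about $\bar g$, and average. The linear terms drop out, so that locally in $\varrho>0$

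$$\mathrm{Ric}(\bar g)=O(\varepsilon^4),\qquad m[g]=m[\bar g]+O(\varepsilon^4).$$

In spherical symmetry $dm$ is linear in the Ricci tensor. Hence $\partial_um=O(\varepsilon^4)$ at each $\varrho>0$. It follows that $\varepsilon^{-4}\partial_um$ is smooth up to $\varepsilon=0$ and $\varrho=0$. The mean value theorem in $\varrho$ gives the second relation. $\Box$

## 3 Estimating the remainders

We now track the dependence on $v$. A function of the scaled variables $(s,x,w)$ is called $\mathcal O(v^n)$ if it and each of its derivatives are bounded by $Cv^n$ on compact sets, with $C$ independent of $v$. By (A3), $\mathsf F=\mathcal O(1)$.

### 3.1 The metric

Let $U=-|x|^{-1}*\int\mathsf F\,dw$. From (1.4),

$$h^*=\mathcal O(1),\qquad h^*_{0i}=\mathcal O(v),\qquad h^*_{00}=-2U+\mathcal O(v^2). \tag{3.1}$$

For large $|x|$ and bounded $s$, the first two bounds gain a factor $|x|^{-1-n}$, where $n$ counts the $x$-derivatives.

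**Lemma 3.1** *The number $M_1$ is bounded, and $\xi$ can be chosen so that $h=\mathcal O(1)$.*

**Proof:** The tensor $e=h^*-M_1g^{(1)}$ satisfies $R[e]=0$ outside $\mathcal C_1$. Evaluating this at one point bounds $M_1$. The component $R_{0i0j}[e]=0$ reads

$$\partial_i\partial_je_{00}=v\,\partial_s(\partial_ie_{0j}+\partial_je_{0i})-v^2\partial_s^2e_{ij}.$$

The right side and its derivatives are $O(v^2|x|^{-3})$. Integrating twice from spatial infinity gives $e_{00}=\mathcal O(v^2)$. Thus the components of $e$ in the coordinates $(s,x)$, namely $v^{-2}e_{00}$, $v^{-1}e_{0i}$ and $e_{ij}$, are all $\mathcal O(1)$.

The equation $\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha=e_{\alpha\beta}$ keeps its form in these coordinates. It implies

$$2\partial_\alpha\partial_\beta\xi_\gamma=\partial_\alpha e_{\beta\gamma}+\partial_\beta e_{\alpha\gamma}-\partial_\gamma e_{\alpha\beta}.$$

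We normalize the one-form $\xi$ so that it and its exterior derivative vanish at a fixed point. Then $\xi=\mathcal O(1)$, and (2.4) gives the claim. $\Box$

### 3.2 Moments

Write $F_2'=v^{-5}\mathsf F_2(s,x,w)$. By (3.1), $H_1=U+\mathcal O(v^2)$ over $\mathcal C_2$. Integrating (2.2) from $s=0$ gives $\mathsf F_2=\mathcal O(1)$, and

$$(\partial_s+w\cdot\partial_x)\mathsf F=\mathcal O(v^2),\qquad(\partial_s+w\cdot\partial_x)\mathsf F_2=\partial_xU\cdot\partial_w\mathsf F+\mathcal O(v^2).$$

For bounded $s$, all terms have uniformly bounded support.

Let $I_{ij}(s)=\iint\mathsf F_2\,x_{\langle i}x_{j\rangle}\,dx\,dw$. Integration by parts yields

$$I_{ij}''=2\iint\mathsf F_2\,w_{\langle i}w_{j\rangle}-2\iint\mathsf F\,x_{\langle i}\partial_{j\rangle}U+\mathcal O(v^2).$$

We now symmetrize in the two particles, writing $z=x-x'$ and $\tilde{\mathsf F}=\mathsf F(s,x',w')$. The second term equals $\int\mathsf F\tilde{\mathsf F}\,\partial_{\langle i}\partial_{j\rangle}|z|$. Up to $\mathcal O(v^2)$, the derivative of the first term is

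$$-4\iint\mathsf F\,w_{\langle i}\partial_{j\rangle}U=2\int\mathsf F\tilde{\mathsf F}\,(w-w')_{\langle i}\partial_{j\rangle}|z|^{-1}.$$

Comparing with (1.5), we obtain

$$I'''=q+\mathcal O(v^2). \tag{3.2}$$

The second moments of $T^{00}[F]$ and $T^{00}[F_2^0]$ are quadratic polynomials in $t$. Up to such polynomials,

$$Q=\varepsilon^2\big(v^{-2}I+\mathcal O(1)\big)+O_v(\varepsilon^3).$$

Applying $\partial_t^3=v^3\partial_s^3$ proves (1.7). Of the coordinates, this argument uses only that $h=h^*$ near the matter.

### 3.3 The energy rate

By the second line of (2.6) and Lemma 3.1,

$$\tau^{ij}=\mathcal O(1),\qquad\tau^{00}=v^{-2}\!\int\mathsf F_2\,dw+\mathcal O(1).$$

Since $\tau$ is divergence free, $v^2\partial_s^2\tau^{00}=\partial_i\partial_j\tau^{ij}$. Its spatial support is compact, so

$$\int\tau_{\langle ij\rangle}\,dy=\tfrac12I_{ij}''+\mathcal O(v^2).$$

In (2.7), $\tau$ is evaluated at the scaled time $s+v\,\omega\cdot y$, where $s=vu$. For $|s|\le S$ the variable $y$ ranges over a uniformly bounded set. Taylor's formula and (3.2) give

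$$N_2=2v\,q(s)^{TT}+4v^2\,\partial_s^2\int\tau^{TT}(s,y)\;\omega\cdot y\,dy+O(v^3).$$

Together with (2.8) and (1.7), this proves (1.8).

The first term is even in $\omega$ and the second is odd, so they are orthogonal on $S^2$. For a symmetric trace-free matrix $A$ one has $\int|A^{TT}|^2d\omega=\frac{8\pi}5|A|^2$. Thus (1.2) becomes

$$\partial_um(u,\infty)=-\tfrac15\varepsilon^4v^2|q(vu)|^2+O(\varepsilon^4v^4)+O_v(\varepsilon^5).$$

Combining this with (1.7) and (2.8) gives (1.6). Theorem 1.2 is proved. $\Box$

## 4 Construction of solutions without incoming radiation

### 4.1 The Newtonian profile

Let $n_0=0$, and choose unit vectors $n_1,\dots,n_5$ such that the matrices $n_{l\langle i}n_{lj\rangle}$ form a basis of the symmetric trace-free matrices. For radial functions $\Phi,\kappa,\gamma,\psi_l\in C_c^\infty(\mathbb R^3)$ we define a *cloud* and six *holes*, depending on a time $\sigma$:

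$$\phi_c=\Phi(x-\sigma w)\,\kappa(w),\qquad\phi_l=(\Delta\psi_l)(x-\sigma w)\,\gamma(w-n_l),\qquad\phi=\phi_c+\sum_{l=0}^5\phi_l .$$

We impose the following conditions, for some $\theta>0$ and $B\ge S+1$.

* $\gamma\ge0$ is supported in $|w|\le\theta$, and $|n_l-n_{l'}|>10\theta$ for $l\ne l'$.
* $\Phi\ge0$ is supported in the ball of radius $B$, and $\Phi>\|\gamma\|_\infty|\Delta\psi_l|$ on $\operatorname{supp}\psi_l$.
* $\kappa\ge0$, and $\kappa=1$ for $|w|\le2B+3$.

**Lemma 4.1** *These functions can be chosen so that $|\mathcal B(\phi,\phi)-q_*(\sigma+S+1)|\le\delta/2$ for $\sigma\in J=[-S-1,-1]$.*

**Proof:** By approximation we may take $q_*$ smooth. Rotation invariance gives $\mathcal B(\phi_c,\phi_c)=\mathcal B(\phi_0,\phi_0)=0$. With $\delta_0$ the Dirac mass,

$$\Delta\mathcal K=-8\pi V_{\langle i}\partial_{j\rangle}\delta_0+2(V\cdot\partial)\partial_{\langle i}\partial_{j\rangle}|z|^{-1},\qquad\Delta^2\mathcal K=-8\pi\big(V_{\langle i}\partial_{j\rangle}\Delta+(V\cdot\partial)\partial_{\langle i}\partial_{j\rangle}\big)\delta_0 .$$

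Let $\rho$, $\mathbf j$ and $U$ be the density, current and potential of $\phi_c$. By the first identity, $\mathcal B(\phi_l,\phi_c)$ is the integral of $\psi_l(x-\sigma w)\gamma(w-n_l)$ against

$$8\pi\big(\partial_{\langle i}\mathbf j_{j\rangle}-w_{\langle i}\partial_{j\rangle}\rho\big)-2(\partial_\sigma+w\cdot\partial)\,\partial_{\langle i}\partial_{j\rangle}U. \tag{4.1}$$

Only the ball $|x|\le B+2|\sigma|$ contributes. For $\sigma\in J$, the cutoff $\kappa$ equals $1$ on the support of $\Phi(x-\sigma\,\cdot)$ at all such $x$. In this ball, therefore, $\rho=|\sigma|^{-3}\int\Phi$ and $\mathbf j=\rho x/\sigma$, and $U$ is radial with constant Laplacian. So (4.1) vanishes, and $\mathcal B(\phi_l,\phi_c)=0$ on $J$.

Next let $\gamma$ and $\psi_0$ be approximate identities. As they concentrate, the second identity gives, for $l\ge1$ and uniformly on $J$,

$$2\mathcal B(\phi_l,\phi_0)\to-16\pi\Big(2\psi_l''+\frac{\psi_l'}\sigma\Big)'\,n_{l\langle i}n_{lj\rangle}.$$

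Here $\psi_l(\sigma)$ stands for $\psi_l(\sigma n_l)$. We solve five linear ordinary differential equations on $J$ so that these limits add up to $q_*(\sigma+S+1)$. We extend the solutions to even functions with compact support away from $0$. Then we fix $\gamma$, $\theta$ and $\psi_0$ so that the total error is at most $\delta/4$.

Replacing $\psi_0$ by $L\psi_0$, and $\psi_l$ by $\psi_l/L$ for $l\ge1$, leaves these terms unchanged. The remaining terms $\mathcal B(\phi_l,\phi_{l'})$, with $l,l'\ge1$, become $O(L^{-2})$. We fix $L$ large, and finally choose $\Phi$, $B$ and $\kappa$. $\Box$

We now realize $\phi$ by exact solutions. It is convenient to let them expand and to reverse time at the end. Throughout, $v$ is small, $\varepsilon$ is small depending on $v$, and $C$ may depend on $v$. Radial functions are also regarded as functions of the radius.

### 4.2 The homogeneous solution

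Let $|p|_{\mathbb H}$ be the norm of the spatial momentum covector in the unit hyperbolic metric. Put

$$g_h=-\frac{da^2}{A(a)}+a^2(d\varphi^2+\sinh^2\!\varphi\,d\omega^2),\qquad f_h=\varepsilon v^{-3}\Phi(|p|_{\mathbb H}),$$

$$A(a)=1+\frac{8\pi\varepsilon}{3v^3a}\int\Phi(\xi)\sqrt{1+|\xi|^2/a^2}\,d\xi .$$

The quantity $|p|_{\mathbb H}$ is conserved along geodesics, and the formula for $A$ is Friedmann's equation. Hence $(g_h,f_h)$ solves (1.1). It is invariant under all isometries of hyperbolic space.

The functions

$$r=a\sinh\varphi,\qquad t=a\cosh\varphi\;\exp\int_a^\infty\Big(1-\frac1{A(a')}\Big)\frac{da'}{a'}$$

have orthogonal gradients. In these coordinates the metric has the form

$$-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\omega^2. \tag{4.2}$$

For $t\ge2$ and $r\le t/2$ we have $|\mu|+|\lambda|\le C\varepsilon/t$, and the energy density is at most $C\varepsilon t^{-3}$.

At $\varepsilon=0$ these are inertial coordinates. Then $|p|_{\mathbb H}$ is the Lorentz-invariant distance $b$ of the particle's worldline from the origin:

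$$b^2=|x-t\hat p|^2+\big(p\cdot(x-t\hat p)\big)^2. \tag{4.3}$$

### 4.3 Spherical solutions with a homogeneous region

For metrics (4.2), let $p$ now denote the momentum in the associated orthonormal frame. The spherically symmetric system reads [2, 16]

$$e^{-2\lambda}=1-\frac{2m}r,\quad\partial_rm=4\pi r^2\rho,\quad\partial_r\mu=e^{2\lambda}\Big(\frac m{r^2}+4\pi rP\Big),\quad\partial_t\lambda=-4\pi re^{\lambda+\mu}j. \tag{4.4}$$

Here $\rho=\int p^0f\,dp$, and the radial pressure $P$ and current $j$ are moments of $f$ bounded by $\rho$. The function $f$ is constant along the curves

$$\dot x=e^{\mu-\lambda}\hat p,\qquad\dot p=-\Big(\partial_t\lambda\,\frac{x\cdot p}r+e^{\mu-\lambda}\,\partial_r\mu\;p^0\Big)\frac xr. \tag{4.5}$$

At $t_0=2B/(\theta v)$ we prescribe the cloud, and the cloud with one *centred* hole:

$$f_c=f_h\,\kappa(p/v),\qquad f_l=f_c+\varepsilon v^{-3}(\Delta\psi_l)(b)\,\gamma(p/v),\qquad l=0,\dots,5 .$$

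These functions vanish near $r=t_0/2$, and we extend them by zero. They are non-negative for small $\varepsilon$, by the condition on $\Phi$. A linear change of variables shows that $\int(\Delta\psi_l)(b)\,dx=0$ for each $p$. Hence all seven data sets have exactly the same mass $M$.

Let $(g_c,f_c)$ and $(g_l,f_l)$ be the corresponding solutions with $\mu(t,\infty)=0$. They are smooth in $(\varepsilon,t,x,p)$, since this holds in wave coordinates and the coordinates (4.2) are obtained from those by solving ordinary differential equations. By Appendix B they exist for all $t\ge t_0$ and satisfy

$$|\mu|+|\lambda|+t|\partial_r\mu|+t|\partial_t\lambda|\le C\varepsilon t^{-3/4}. \tag{4.6}$$

By (4.5) and (4.6), the momenta of the particles change by $O_v(\varepsilon)$, and $|\frac d{dt}(x-t\hat p)|\le C\varepsilon t^{-3/4}$. With (4.3) this gives

$$|x-t\hat p|\le B+C\varepsilon t^{1/4}\qquad\text{on the support of }f. \tag{4.7}$$

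Put $y=x/(vt)$. At a phase space point satisfying (4.7), the curve (4.5) of any metric satisfying (4.6) obeys

$$|\dot y|\le\frac{B+C\varepsilon t^{1/4}}{vt^2}<\dot\beta(t),\qquad\text{where}\quad\beta(t)=\int_{t_0}^t\frac{\frac32B+\sqrt\varepsilon\,t'^{1/4}}{vt'^2}\,dt'<\theta. \tag{4.8}$$

So particles travel only a short distance in $y$, even in infinite time. The next lemma shows that in spherical symmetry disturbances travel no further.

**Lemma 4.2** *For all $t\ge t_0$:*

*(a) $(g_l,f_l)=(g_c,f_c)$ in $|y|\ge3\theta$.*

*(b) $(g_c,f_c)=(g_h,f_h)$ in $|y|\le2$, after a reparametrization of the time of $g_h$.*

**Proof:** At $t_0$ we have $|y-\hat p/v|\le\theta/2+C\varepsilon$ on the supports. Thus initially $f_l=f_c$ for $|y|\ge2\theta$, and $f_h=f_c$ for $|y|\le2+\theta$. We compare $f_c$ with $\tilde f$ on a region $\mathcal D$, where

$$\text{(a)}\ \ \tilde f=f_l,\ \ \mathcal D=\{|y|\ge2\theta+\beta(t)\};\qquad\text{(b)}\ \ \tilde f=f_h,\ \ \mathcal D=\{|y|\le2+\theta-\beta(t)\}.$$

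In case (b) we reparametrize the time of $g_h$, keeping $t_0$ fixed, so that both metrics have the same $\mu(t,0)$. The derivative of this reparametrization is $1+O_v(\varepsilon t^{-3/4})$. Hence $g_h$ satisfies (4.6) in $r\le t/3$. Its particles move a hyperbolic distance at most $\int Ba^{-2}da=O(v)$. So those over $\mathcal D$ have stayed in $r\le t/3$ since $t_0$, and they too satisfy (4.7).

Work on a bounded time interval, and let $D(t)$ be the supremum of $|f_c-\tilde f|$ over $\mathcal D$ at time $t$. In case (a) we integrate (4.4) inwards from infinity, where both solutions have $m=M$ and $\mu=0$. In case (b) we integrate outwards from the centre, where they have $m=0$ and the same $\mu$. In both cases the vector fields (4.5) differ by at most $CD(t)$ on the support of $\tilde f$ over $\mathcal D$. So $f_c-\tilde f$ changes at a rate at most $CD(t)$ along the characteristics of $f_c$.

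Follow such a characteristic backwards from a point over $\mathcal D$. If it reaches $t_0$ within $\mathcal D$, then $f_c=\tilde f$ there. Otherwise it meets the lateral boundary at a point where $|\dot y|\ge\dot\beta$. By (4.8), both functions vanish at that point. Therefore $D(t)\le C\int_{t_0}^tD$, and $D=0$. The metrics then agree by (4.4). $\Box$

### 4.4 Gluing

Let $\Lambda_l$ be the isometry of $(g_h,f_h)$ that fixes $a$ and acts on hyperbolic space as the boost taking $(1,0)$ to $(\sqrt{1+v^2|n_l|^2},-vn_l)$. In the coordinates $(t,x)$ it is smooth in $\varepsilon$. Its differential is that of the linear boost up to $O_v(\varepsilon)$, uniformly in $t$. For $|y|\le2$ it multiplies $t$ by $1+O(v^2)+O_v(\varepsilon)$ and shifts $y$ by $-n_l+O(v^2)+O_v(\varepsilon)$.

We restrict to $t\ge2t_0$. The tubes $\Lambda_l\{t>t_0,\ |y|<4\theta\}$ then lie in the sets $|y+n_l|<5\theta$. These sets are disjoint and contained in the homogeneous region $|y|<2$. Define

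$$(g,f)=\begin{cases}(\Lambda_l)_*(g_l,f_l)&\text{in the }l\text{-th tube},\\(g_c,f_c)&\text{elsewhere}.\end{cases}$$

By Lemma 4.2, both expressions equal $(g_h,f_h)$ on $\Lambda_l\{3\theta<|y|<4\theta\}$. Hence $(g,f)$ is a smooth solution of (1.1) with $f\ge0$. It depends smoothly on $\varepsilon$, satisfies $|g-\eta|\le C\varepsilon$, and equals $g^M$ outside the cloud.

Now replace $t$ by $2t_0-t$ and $p$ by $-p$, and put $s_*=2vt_0=4B/\theta$. On the support of $f$, the quantities $|y|$ and $|p|/v$ are bounded independently of $v$, and $|x|=|y|(s_*+|s|)$. So (A1) and (A2) hold with a fixed $K$.

The free solution $F$ is $v^{-3}\Phi(b)\kappa(p/v)$ plus the boosted hole terms. Since $b$ is Lorentz invariant, $\mathsf F(s)\to\phi|_{\sigma=s-s_*}$ in $C^\infty$ as $v\to0$, locally uniformly in $s$. This gives (A3). With $s_1=s_*-S-1>0$ and $v_0$ small, Lemma 4.1 gives $|q(s_1+s)-q_*(s)|\le\delta$.

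As $g-\eta$ is uniformly small, the half-space $\{t\le0\}$ is a past development of its boundary. Past-directed causal curves can leave it only as $t\to-\infty$, where the Lorentzian distance to $\{t=0\}$ diverges. So it is the entire past development. Finally, the data at $t=0$ are of the type covered by the result quoted in Appendix B. Theorem 1.3 is proved. $\Box$

## A Appendix: Stationarity outside a fixed ball

**Proof of Proposition 1.1:** In [1] one writes $g-\eta=h^0+h^1$ on $\mathbb R^4$, where $h^0=0$ for $|x|\le(1+|t|)/2$. Condition (1.32) there includes the bound

$$|h^1(t,x)|\le\frac{\delta_h(1+|t|)^{\delta_h}}{1+|t|+|x|}.$$

Hence $g(t,x)\to\eta$ as $t\to-\infty$, for every fixed $x$. If $g$ is independent of $t$ in the region $t\le-\mathcal T$, $|x|\ge\mathcal S$, then $g=\eta$ in that region.

The data on $\{t=-\mathcal T-1\}$ are thus complete and trivial outside a ball, so their ADM energy is zero. Vlasov matter satisfies the dominant energy condition. By the rigidity part of the positive energy theorem [18], the data are those of a slice in Minkowski spacetime. Their energy density vanishes, so $f=0$, and the solution is flat by uniqueness. $\Box$

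## B Appendix: Bounds derived from [14]

Consider data that are smooth in $\varepsilon$, trivial at $\varepsilon=0$, and equal to a static Schwarzschild slice outside a fixed ball, with $f$ supported in a fixed compact set. After passing to the isotropic radius far out, they have size $O(\varepsilon)$ in the norms of [14].

By [14, Theorems 1.1, 1.2 and Proposition 2.1], the solution is then future global and future geodesically complete for small $\varepsilon$. The same holds towards the past. In harmonic coordinates, with the data at $t=0$, the matter stays in $|x|\le K_1+c_1t$ for some $c_1<1$, and

$$|Z^Ih^1|\le C\varepsilon(1+t)^{C\varepsilon-1},\qquad|I|\le2 .$$

Here $Z$ runs over the Poincaré and scaling vector fields, and $h^1$ is $g-\eta$ minus a cut-off multiple of $M/r$. In the cone containing the matter, each derivative of $g$ therefore gains a factor $(1+t)^{-1}$. Along any particle worldline, with proper time $\varsigma$ measured from the initial slice, the scalar curvature thus satisfies

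$$|\mathrm{Scal}|\le C\varepsilon(1+\varsigma)^{-11/4}. \tag{B.1}$$

This statement does not depend on coordinates.

**Proof of (4.6):** By [16], a solution of (4.4), (4.5) exists as long as its momentum support stays bounded. Consider the maximal interval on which $|\mu|,|\lambda|\le\frac1{10}$, and on which $|p|\le\frac12$ on the support of $f$. There the matter lies in $r\le t$, and proper time along its worldlines is comparable to $t-t_0$.

Since $\mathrm{Scal}=8\pi\int f\,dp/p^0$, the bound (B.1) gives $\rho\le C\varepsilon t^{-11/4}$. Together with $m\le M$, this yields

$$m\le C\varepsilon\min\{r^3t^{-11/4},1\}.$$

By (4.4), $|\lambda|\le C\varepsilon t^{-3/4}$, and $|\partial_r\mu|+|\partial_t\lambda|$ is at most $C\varepsilon t^{-7/4}$ for $r\le t$ and at most $C\varepsilon r^{-2}$ for $r\ge t$. Integrating $\partial_r\mu$ from infinity gives (4.6) on this interval.

Finally, (4.5) gives $|\dot p|\le C\varepsilon t^{-7/4}$. For small $v$ and $\varepsilon$ the assumed bounds are therefore strictly improved, and the interval is $[t_0,\infty)$. $\Box$
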